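# Where the Fractional Diffusion Equation Describes the CTRW

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far from the origin the fractional diffusion equation describes a subdiffusive continuous time random walk (CTRW) with vanishing relative error. The answer is a necessary and sufficient condition, valid at every scale $t^{\alpha/2}\ll |x|\ll t$ and for any coupling between jumps and waiting times. No smoothness and no jump moment beyond the second are assumed. For decoupled walks we characterize every power-law domain $|x|=o(t^\kappa)$ explicitly. We also identify all walks whose domain is $|x|=o(t)$, and prove that no walk has a domain $|x|\le \varepsilon t$. A complementary formula covers Lévy flights and Lévy walks.

## I. Introduction

Fractional diffusion equations are the standard continuum description of the CTRW [1,2]. In one dimension, for a particle starting at the origin, the Green function has the Fourier–Laplace transform

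$$P_{fr}(k,u)=\frac{u^{\alpha-1}}{u^\alpha+|k|^\mu/2}.\tag{1}$$

Barkai [3] investigated the domain of validity of Eq. (1). He solved the decoupled walk with stable waiting times and jumps, and found that the approximation fails at the origin when $\mu\le1$ and $\alpha<1$. For $\mu=2$ he showed that it gives the long time behavior of all moments of a decoupled walk, if these exist. Both findings concern the central region $|x|=O(t^{\alpha/\mu})$.

That region is now covered by limit theorems for coupled walks [4] and by bounds on the absolute error [5]. These do not control the relative error of small probabilities. For the latter, several kinds of result are available.

- Rate functions and saddle point approximations show that the far tails depart from the continuum description [6].
- Rigorous logarithmic asymptotics are known for $x\propto t$ [7], and at intermediate distances for decoupled Mittag-Leffler waiting times with light-tailed jumps [8].
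- Exact asymptotics were proved by Chi [9] for $x\propto t$, under smoothness and exponential moment assumptions. Borovkov and Mogulskii [10] also reach smaller $x$, under Cramér's condition, where the central region is Gaussian.

None of these works characterizes the walks for which Eq. (1) is accurate at a given distance. For ordinary random walks the analogous question is answered by the theory of Linnik zones [11].

Here we answer it for $\mu=2$ and $0<\alpha<1$. Section II states the general criterion, which is proved in the Appendices. Section III makes it explicit, and Sec. IV finds the largest possible domain. Section V treats $\mu<2$. The proofs use Cramér's exponential tilting, as do [9,10], and the band-limited test functions of local limit theory [12].

## II. CTRW: an Exact Criterion

Let $(\xi_j,\tau_j)$ be independent copies of a pair $(\xi,\tau)$, consisting of a jump and the waiting time $\tau>0$ that precedes it. Their joint law is arbitrary. Write $S_j,T_j$ for the partial sums, and set

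$$N(t)=\max\{j:T_j\le t\},\qquad X(t)=S_{N(t)},\qquad \psi(u)=Ee^{-u\tau}.$$

Except in Sec. V we assume only that

$$E\xi=0,\qquad E\xi^2=1,\qquad 1-\psi(u)\sim u^\alpha\quad(u\to0),\qquad 0<\alpha<1.\tag{2}$$

The Tauberian theorems [13] then give $-\psi'(u)\sim\alpha u^{\alpha-1}$ and

$$\Psi(t):=\Pr(\tau>t)\sim\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad U(t):=E[N(t)+1]\sim\frac{t^\alpha}{\Gamma(1+\alpha)}.$$

Let $Y(t)$ have density $P_{fr}(\cdot,t)$, and put $Q_{fr}(x,t)=\Pr(Y(t)>x)$. A general walk need not have a density, so we compare tails:

$$R_\pm(x,t)=\frac{\Pr(\pm X(t)>x)}{Q_{fr}(x,t)},\qquad x\ge0.$$

Under Eq. (2), $X(t)/t^{\alpha/2}$ converges in law to $Y(1)$ for every coupling [4]. Hence $R_\pm\to1$ when $x=O(t^{\alpha/2})$.

### A. Tails of the fractional equation

Put $a=2/\alpha$. With every real $\theta\neq0$ we associate

$$u=u(\theta)=(\theta^2/2)^{1/\alpha},$$

which is the pole of Eq. (1) at $k=-i\theta$. With a point $(x,t)$ we associate

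$$\lambda=\Big(\frac{\alpha^2x^2}{2t^\alpha}\Big)^{1/(2-\alpha)},\qquad \theta=\frac{a\lambda}{x},\qquad\text{so that }u(\theta)t=\lambda .\tag{3}$$

The Laplace transform of $Q_{fr}(x,\cdot)$ is $\exp(-\sqrt2u^{\alpha/2}x)/(2u)$. The small-argument asymptotics of one-sided stable laws [14] therefore give, as $\lambda\to\infty$,

$$Q_{fr}\sim c_0\lambda^{-1/2}e^{-(a-1)\lambda},\qquad P_{fr}\sim\theta Q_{fr},\qquad c_0=\frac1{2\sqrt{\pi(2-\alpha)}}.\tag{4}$$

For any $\theta\ne0$ we also have, in terms of the Mittag-Leffler function,

$$Ee^{\theta Y(t)}=E_\alpha(u^\alpha t^\alpha)\sim e^{ut}/\alpha\qquad(ut\to\infty).\tag{5}$$

### B. The criterion

A *scale* is a sequence $(x_n,t_n)$ with $t_n\to\infty$ and $t_n^{\alpha/2}\ll x_n\ll t_n$. Equivalently, the parameters in Eq. (3) satisfy $\theta_n\to0$ and $\lambda_n\to\infty$.

We write $\asymp$ when a ratio stays between two positive constants. The fractional equation is *valid at the scale* if $R_\pm(x_n',t_n')\to1$ whenever $x_n'\asymp x_n$ and $t_n'\asymp t_n$. Let $\xi_K$ be the point of $[-Kx_n,Kx_n]$ nearest to $\xi$.

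**Theorem 1.** *The fractional equation is valid at the scale $(x_n,t_n)$ if and only if, for every $K\ge1$ and every real sequence $\theta$ with $|\theta|\asymp\theta_n$,*

$$E\big[e^{\theta\xi_K-u\tau};\ \tau\le Kt_n\big]=1+o(\theta^2/\lambda_n),\tag{6}$$

$$E\big[\tau e^{\theta\xi_K-u\tau};\ \tau\le Kt_n\big]\sim\alpha u^{\alpha-1}.\tag{7}$$

Sufficiency is proved in Appendix B and necessity in Appendix C. In words, the truncated Montroll–Weiss propagator must have its pole within $o(1/t)$ of the fractional pole, with asymptotically the same residue.

The truncations can often be dropped. Define

$$\Delta(\theta)=Ee^{\theta\xi-u\tau}-1,$$

and consider the condition

$$E[\tau e^{\theta\xi-u\tau}]\sim\alpha u^{\alpha-1}\qquad(\theta\to0).\tag{8}$$

Here and below $\theta\to0$ includes both signs. Theorem 1 and the Lemma of Appendix A, with infinite cutoffs, give the following.

**Corollary.** *Suppose that $\Delta(\theta)=O(\theta^2)$ and Eq. (8) holds. Then the equation is valid at a scale if and only if $\Delta(\theta)=o(\theta^2/\lambda_n)$ for all $|\theta|\asymp\theta_n$.*

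### C. Densities

Suppose the walk is decoupled and $\xi$ has a symmetric unimodal density. Convolution preserves this property, so the density $P(x,t)$ is nonincreasing for $x>0$.

At a valid scale, Eq. (4) gives $\Pr(X(t)>x\pm h/\theta)\sim e^{\mp h}Q_{fr}(x,t)$ for fixed $h>0$. By monotonicity, every limit point of $P/(\theta Q_{fr})$ lies between $(1-e^{-h})/h$ and $(e^h-1)/h$. Letting $h\to0$, we obtain $P(x,t)\sim P_{fr}(x,t)$.

## III. Sub-Diffusion: Power-Law Domains

We say that the equation is *valid for $x=o(t^\kappa)$* if $R_\pm(x,t)\to1$ along all sequences with $t\to\infty$ and $0\le x=o(t^\kappa)$. For $\alpha/2<\kappa\le1$ this is the same as validity at every scale with $x_n=o(t_n^\kappa)$.

Parametrize $\kappa\in(\alpha/2,1)$ by $q>0$:

$$\kappa=\frac{\alpha(1+q)}{2+\alpha q},\qquad \rho=\frac q{1+q}.$$

By Eq. (3),

$$x=o(t^\kappa)\iff\lambda\theta^q\to0\iff\lambda=o(x^\rho).\tag{9}$$

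### A. Decoupled walks

**Theorem 2.** *Let $\xi$ and $\tau$ be independent, and write $m_j=E\xi^j$. The equation is valid for $x=o(t^\kappa)$ if and only if*

1. *$E\exp(c|\xi|^\rho)<\infty$ for some $c>0$, and*
2. *$D(\theta):=\psi(u)\sum_{0\le j<q+2}m_j\theta^j/j!-1=O(|\theta|^{q+2})$ as $\theta\to0$.*

*Proof.* The expectations in Eqs. (6) and (7) factorize. Their time factors are $\psi(u)+o(\theta^2/\lambda_n)$ and $\alpha u^{\alpha-1}(1+o(1))$. So Eq. (6) implies Eq. (7), and the criterion reduces to

$$\psi(u)Ee^{\theta\xi_K}=1+o(\theta^2/\lambda_n).\tag{10}$$

If condition 1 fails, there are $x_n\to\infty$ and $\lambda_n$ with

$$-\ln\Pr(|\xi|>x_n)\ll\lambda_n\ll x_n^\rho.$$

They define a scale satisfying Eq. (9). At this scale Eq. (10), with $K=1$ and $\theta=\pm\theta_n$, would give $e^{a\lambda_n}\Pr(|\xi|>x_n)\le2+o(1)$, which is false. So condition 1 is necessary.

Now assume condition 1 and take any scale satisfying Eq. (9). Then

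$$|\theta\xi_K|\le|\theta|(Kx_n)^{1-\rho}|\xi|^\rho=o(1)|\xi|^\rho .$$

Also $E\xi_K^j-m_j$ vanishes faster than any power of $1/x_n=o(|\theta|)$. Taylor's formula shows that the left side of Eq. (10) is $1+D(\theta)+O(|\theta|^{q+2})$. The criterion thus becomes $D(\theta)=o(\theta^2/\lambda_n)$, which condition 2 implies.

Conversely, suppose $|D(\theta)|/|\theta|^{q+2}\to\infty$ along a sequence $\theta\to0$. By Eq. (2), $D=o(\theta^2)$. Hence $\theta_n=|\theta|$ and $\lambda_n=\theta^2/|D(\theta)|$ define a scale that satisfies Eq. (9) and violates the criterion. ∎

Linnik's theory requires the jumps to match Gaussian moments. Here the waiting times can compensate for non-Gaussian even moments.

### B. Examples

If Eq. (8) holds and $|\Delta(\theta)|\asymp|\theta|^{2+q}$, the Corollary shows that the valid scales are *exactly* those with $x=o(t^\kappa)$.

Consider decoupled walks whose jumps have an exponential moment, so that Eq. (8) is automatic. With the expansion $\psi(u)=1-u^\alpha+c_1u^{2\alpha}+o(u^{2\alpha})$ used in [3],

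$$\Delta(\theta)=\frac{m_3}{6}\theta^3+\frac{m_4+6c_1-6}{24}\theta^4+o(\theta^4).$$

For Pareto waiting times one has instead $\psi(u)=1-u^\alpha+Cu+O(u^2)$ with $C>0$. This gives the following domains.

| Walk | $q$ | Exact domain |
|---|---|---|
| $m_3\ne0$ | $1$ | $x=o(t^{2\alpha/(2+\alpha)})$ |
| $m_3=0$, $m_4+6c_1\ne6$ | $2$ | $x=o(t^{3\alpha/(2+2\alpha)})$ |
| $m_3=0$, Pareto waiting times, $\alpha>1/2$ | $2/\alpha-2$ | $x=o(t^{1/2})$ |

Mittag-Leffler waiting times have $c_1=1$. With symmetric jumps they therefore always belong to the second row.

Coupling can enlarge the domain. Take $\psi(u)=e^{-u^\alpha}$ and $\xi=\pm c\tau^\nu$, with an independent fair sign, $0<\nu<\alpha/2$, and $c$ fixed by $E\xi^2=1$. Put $q=2-4\nu/\alpha$. Then $|\theta\xi|=\epsilon(u\tau)^\nu$ with $\epsilon\asymp|\theta|^{q/2}\to0$, which gives Eq. (8). Moreover,

$$\Delta=[\psi(u)-1+u^\alpha]-\tfrac{\theta^2}2E[\xi^2(1-e^{-u\tau})]+E\big[(\cosh\theta\xi-1-\tfrac{\theta^2\xi^2}2)e^{-u\tau}\big].$$

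Since $\Psi(t)\asymp t^{-\alpha}$, the middle term is of exact order $|\theta|^{2+q}$. The others are $O\big((\theta^4+|\theta|^{2+2q})\ln(1/u)\big)$, which is smaller. The exact domain is therefore

$$x=o\big(t^{(3\alpha-4\nu)/(2+2\alpha-4\nu)}\big).$$

By Theorem 2, the decoupled walk with the same marginals has no domain with $\kappa>\alpha/2$.

## IV. The Ballistic Limit

**Theorem 3.** *For an arbitrary coupling:*

*(a) The equation is valid for $x=o(t)$ if and only if $\Delta(\theta)=0$ for all small $|\theta|$ and Eq. (8) holds.*

*(b) There is no walk and no $\varepsilon>0$ such that $R_\pm(x,t)\to1$ uniformly on $0\le x\le\varepsilon t$.*

*Proof of (a).* Sufficiency follows from the Corollary.

For necessity, fix $\theta$ and let $\lambda\to\infty$, with $x=a\lambda/|\theta|$ and $t=\lambda/u$. The left sides of Eqs. (6) and (7) tend to their untruncated values, by monotone convergence on $\theta\xi\ge0$ and dominated convergence elsewhere. If either condition in (a) failed along a sequence $\theta\to0$, a sufficiently fast growing $\lambda_n$ would violate Eq. (6) or (7).

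*Proof of (b).* Suppose such a walk exists. By (a), $\exp(\theta S_j-uT_j)$ is a martingale for all small $|\theta|$. For small $\theta>0$ the maximal inequality gives

$$\Pr(\pm X(t)>y)\le e^{-2\theta y+u(2\theta)t}.$$

Fix $\theta>0$ so small that $u(2\theta)<\varepsilon\theta$. In the integral

$$Ee^{\pm\theta X(t)}=\int\theta e^{\theta y}\Pr(\pm X(t)>y)\,dy,$$

the part $y>\varepsilon t$ then tends to zero. The same is true for $Y(t)$, by Eq. (5). The part $y<0$ is at most one. The assumed uniform convergence therefore gives $Ee^{\pm\theta X(t)}\sim e^{ut}/\alpha$.

From now on $\theta$ has either sign. For $v>u$, the Montroll–Weiss formula reads

$$\int_0^\infty e^{-vt}Ee^{\theta X(t)}dt=\frac{1-\psi(v)}{v\,(1-Ee^{\theta\xi-v\tau})}.$$

Write $E_\theta$ for expectation with the probability weight $e^{\theta\xi-u\tau}$. Multiplying by $v-u$ and letting $v\downarrow u$ yields

$$uE_\theta\tau=\alpha[1-\psi(u)].\tag{11}$$

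For $\theta'$ near $\theta$, part (a) gives $E_\theta\exp\{(\theta'-\theta)\xi-(u(\theta')-u)\tau\}=1$. Hence $E_\theta|\xi|<\infty$, and Jensen's inequality gives

$$(\theta'-\theta)E_\theta\xi\le(u(\theta')-u)E_\theta\tau.$$

Letting $\theta'\to\theta$ from both sides, we find $\theta E_\theta\xi=auE_\theta\tau$. Together with Eq. (11) and $\Delta(\theta)=0$, this says

$$E[\theta\xi e^{\theta\xi-u\tau}]=2[1-\psi(u)]=2E[(e^{\theta\xi}-1)e^{-u\tau}].$$

Averaging over the two signs of $\theta$,

$$E\big[(\theta\xi\sinh\theta\xi-2\cosh\theta\xi+2)e^{-u\tau}\big]=0 .$$

But $y\sinh y-2\cosh y+2=\sum_{j\ge2}(2j-2)y^{2j}/(2j)!$ is positive for $y\ne0$. This contradicts $E\xi^2=1$. ∎

For a decoupled walk, condition (a) reduces to

$$\psi(u)\,E\exp(\pm\sqrt2u^{\alpha/2}\xi)=1\qquad\text{for all small }u.$$

The exactly solved model of [3], with $\psi(u)=e^{-u^\alpha}$ and Gaussian jumps, satisfies this identity. By Sec. II C its density is asymptotic to $P_{fr}$ throughout $t^{\alpha/2}\ll |x|\ll t$. That model is thus exceptional. For $\alpha=1/3$, a walk in the second row of the table is described only up to $o(t^{3/8})$.

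## V. Lévy Flights and Lévy Walks

For $\mu<2$ the tail is produced by one long jump. The next statement is a rigorous form, for arbitrary coupling, of the big jump description in [15].

**Theorem 4.** *Let $1-Ee^{ik\xi}\sim|k|^\mu/2$ with $0<\mu<2$, and $1-\psi(u)\sim u^\alpha$ with $0<\alpha\le1$. If $t\to\infty$ and $x/t^{\alpha/\mu}\to\infty$, then*

$$R_\pm(x,t)=E\big[(1-\tau/t)_+^\alpha\ \big|\ \pm\xi>x\big]+o(1).\tag{12}$$

*Proof.* The assumption on $\xi$ implies [13]

$$\Pr(\pm\xi>x)\sim cx^{-\mu},\qquad E[\xi^j;|\xi|\le x]=O(x^{j-\mu})\quad(j=1,2).$$

The same tail result applied to $Y(1)$ gives $Q_{fr}\sim cp/\Gamma(1+\alpha)$, where $p=t^\alpha x^{-\mu}\to0$.

Fix $0<\delta<1/4$, and call a jump large if $|\xi|>\delta x$. The expected number of pairs of large jumps by time $t$ is at most $[U(t)\Pr(|\xi|>\delta x)]^2=O(p^2)$.

By Wald's identities and Kolmogorov's inequality, the running sum of the other jumps leaves $[-\delta x,\delta x]$ by time $t$ with probability $O(p)$. To leave $[-3\delta x,3\delta x]$ it must make two such excursions in succession, which has probability $O(p^2)$.

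Up to $O(p^2)$, the probability $\Pr(X(t)>x)$ therefore lies between the expected numbers of jumps by time $t$ that exceed $y=(1\pm3\delta)x$. These equal $E[U(t-\tau);\xi>y]$, with $U=0$ on negative arguments. Finally, $U(t-\tau)/U(t)-(1-\tau/t)_+^\alpha\to0$ uniformly in $\tau$. Letting $\delta\to0$ gives Eq. (12). ∎

Thus $R_\pm\to1$ exactly when $\tau/t\to0$ in probability, conditionally on $\pm\xi>x$. This always holds for decoupled walks.

For the Lévy walk of [3] we have $\xi=\pm v\tau$, $\alpha=1$ and $\mu=\beta\in(1,2)$. At fixed $z=x/(vt)\in(0,1]$, Eq. (12) gives

$$R_\pm\to1-\frac{\beta z-z^\beta}{\beta-1}.$$

Its domain is exactly $x=o(t)$.

## VI. Discussion

All walks satisfying Eq. (2) share one scaling limit, but they follow it to very different distances. Theorem 1 determines this distance from the joint law of one jump and one waiting time. The distance depends on parameters such as $m_3$, $m_4$ and $c_1$, which drop out of the scaling limit. It can reach $o(t)$ but never $\varepsilon t$.

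We have treated unbiased walks on the free line. The criterion concerns tail probabilities, and its extension to densities was made only in the setting of Sec. II C.

## Appendix A: The Tilted Step

Fix a scale and a sequence $|\theta|\asymp\theta_n$. Limits refer to $n\to\infty$. For cutoffs $H,K\in[1,\infty]$, define a measure $\Pi(dy,ds)$ by

$$\int h\,d\Pi=u^{-\alpha}E\big[e^{\theta\xi_H-u\tau}h(\theta\xi_H,u\tau);\ \tau\le Kt_n\big].$$

For $H=K$, Eqs. (6) and (7) say

$$|\Pi|=u^{-\alpha}+o(1/\lambda_n),\qquad\int s\,d\Pi\to\alpha,\tag{A1}$$

where $|\Pi|$ is the total mass. Three properties follow from Eq. (2) alone.

**(P1)** On $[-1,1]\times(0,\infty)$, $\Pi$ converges vaguely to $\delta_0(dy)\pi(ds)$, where

$$\pi(ds)=\frac{\alpha s^{-1-\alpha}e^{-s}}{\Gamma(1-\alpha)}ds,\qquad\int s\,\pi(ds)=\alpha.$$

This follows from the tail of $\tau$ and from $\Pr(|\theta\xi|>\delta)=o(\theta^2)$ for each $\delta>0$.

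**(P2)** For each $\delta>0$, $\int_{|y|\le\delta,\,s\le\delta}y^2d\Pi\to2$, by dominated convergence.

**(P3)** $\Pi(|y|\le1,s\le1)\ge u^{-\alpha}-C$.

To see this, use $e^{y-s}\ge1+y-s$ on the event $A=\{|\theta\xi|\le1,u\tau\le1\}$. Both $\Pr(A^c)$ and $E[u\tau;A]$ are $O(u^\alpha)$. So is $|E[\theta\xi;A]|=|E[\theta\xi;A^c]|\le|\theta|\Pr(A^c)^{1/2}$.

By (P1), the relation $\int s\,d\Pi\to\alpha$ implies

$$\lim_{L\to\infty}\limsup_n\int_{s>L}s\,d\Pi=0.\tag{A2}$$

**Lemma.** *Let $1\le K<\infty$ and $H,K'\in[K,\infty]$. With cutoffs $(H,K')$, suppose that $|\Pi|\le u^{-\alpha}+O(1)$ and $\int s\,d\Pi\to\alpha$ for each of the tilts $\pm\theta,\pm2\theta$. Then, for the tilts $\pm\theta$, passing to the cutoffs $(K,K)$ changes $|\Pi|$ by $o(1/\lambda_n)$ and $\int s\,d\Pi$ by $o(1)$.*

*Proof.* By Eq. (A2), for each $\varepsilon>0$ the region $s>\varepsilon\lambda_n$ has mass $o(1/\lambda_n)$ and first moment $o(1)$. This allows us to lower the time cutoff.

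Take $\theta>0$. On the event $\{\xi>Kx_n,\ u\tau\le\varepsilon\lambda_n,\ \tau\le Kt_n\}$,

$$e^{\theta\xi_H-u\tau}\le e^{-K\theta x_n+2^a\varepsilon\lambda_n}\,e^{2\theta\xi_H-u(2\theta)\tau}.$$

For small $\varepsilon$ the first factor is at most $e^{-c\lambda_n}$. The expectation of the second on this event is $O(u^\alpha)$, by the mass bound and (P3) for the tilt $2\theta$. Treating $\xi<-Kx_n$ with the negative tilts, we get

$$u^{-\alpha}E\big[e^{\theta|\xi_H|-u\tau};\ |\xi|>Kx_n,\ \tau\le Kt_n\big]=o(1/\lambda_n).$$

This bounds the change of mass. Since now $s=O(\lambda_n)$, the first moment changes by $o(1)$. ∎

Below, $\bar S_j$ and $\bar X$ denote the walk with jumps $\xi_H$. We also use

$$V=u^\alpha\sum_{j\ge0}(u^\alpha\Pi)^{*j},\qquad g(r)=u^{-\alpha}e^{-r}\Psi(r/u).$$

The function $g$ is decreasing, and $\int_0^\infty g=u^{-\alpha}[1-\psi(u)]\to1$. It converges to $e^{-r}r^{-\alpha}/\Gamma(1-\alpha)$ locally uniformly on $r>0$. For $r\ge\varepsilon$ it satisfies $g(r)\le C_\varepsilon e^{-r}$.

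## Appendix B: Sufficiency

Let $x\asymp x_n$ and $t\asymp t_n$, and take $\theta,u,\lambda$ from Eq. (3). We use cutoffs $H=K$, with $K$ large and $Kt_n\ge2t$. By reflection it suffices to treat $R_+$.

**1. Removing long jumps.** By Eq. (A1) and (P3), $\Pi(y>1)\le C$ for both tilts $\pm\theta$. Hence

$$\Pr(X(t)\ne\bar X(t))\le U(t)\Pr(|\xi|>Kx_n,\tau\le t)\le C\lambda^\alpha e^{\lambda-K\theta x_n}.$$

Since $\theta x_n\asymp\lambda$, this is $o(Q_{fr}(x,t))$ for large $K$. Fix such a $K$.

**2. Gaussian fluctuations.** Put $w=y-as$ and $\gamma=a(a-1)/2$. Let $(G,Z)$ be the sum of the vectors $(w/\sqrt\lambda,s/\lambda)$ over a Poisson process of intensity $\lambda\Pi$.

Since $s\le C\lambda$, Eqs. (A1) and (A2) give $Ee^{cZ}\to e^{c\alpha}$ for every real $c$. In particular $Z\to\alpha$ in probability.

For real $b$, let $\theta'=\theta(1+b/\sqrt\lambda)$. Then

$$u(\theta')/u=1+ab/\sqrt\lambda+\gamma_n(b)/\lambda,\qquad\gamma_n(b)\to\gamma b^2.$$

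Subtracting Eq. (6) for $\theta$ from Eq. (6) for $\theta'$, we find

$$Ee^{bG-\gamma_n(b)Z}=\exp\Big\{\lambda\int\big(e^{bw/\sqrt\lambda-\gamma_n(b)s/\lambda}-1\big)d\Pi\Big\}\to1 .$$

By Cauchy–Schwarz, $Ee^{bG}$ is bounded for every $b$. Uniform integrability then gives $Ee^{bG}\to e^{\alpha\gamma b^2}$. So $G$ is asymptotically centered Gaussian with variance $2\alpha\gamma$. Its mean and variance are bounded, which means

$$\int w\,d\Pi=O(\lambda^{-1/2}),\qquad\int w^2d\Pi=O(1).\tag{B1}$$

Define $\Phi(\eta,z)=u^{-\alpha}-\int e^{i\eta w-zs}d\Pi$. The transforms $Ee^{i\eta G-(1+i\omega)Z}$ converge locally uniformly in $(\eta,\omega)$. Taking continuous logarithms and using Eq. (A1),

$$\lambda\,\Phi\Big(\frac\eta{\sqrt\lambda},\frac{1+i\omega}\lambda\Big)\to\alpha(1+i\omega+\gamma\eta^2).\tag{B2}$$

The derivative $\partial_z\Phi=\int se^{i\eta w-zs}d\Pi$ is bounded for $\operatorname{Re}z\ge0$. By Eqs. (A2) and (B1), it tends to $\alpha$ whenever $n\to\infty$ and $(\eta,z)\to0$ in that half-plane.

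**3. A lower bound.** We claim that for each $L$, all large $n$, and $|\eta|,|\omega|\le L$,

$$|\Phi(\eta,\lambda^{-1}+i\omega)|\ge c_L(\lambda^{-1}+\eta^2+|\omega|).\tag{B3}$$

The real part is

$$\frac{\alpha+o(1)}\lambda+\int e^{-s/\lambda}\big[1-\cos(\eta y-(\omega+a\eta)s)\big]d\Pi .$$

Restrict the integral to $|y|,s\le\delta$, with $\delta=\delta(L)$ so small that the argument of the cosine is at most one in modulus. On this set, $\int y^2d\Pi\to2$ by (P2), and $\liminf\int s^2d\Pi>0$ by (P1).

The mixed integral $\int ys\,d\Pi$ over this set tends to zero. Indeed, the part $s\le\varepsilon$ is $O(\sqrt\varepsilon)$ by Cauchy–Schwarz, and the rest vanishes by (P1). Therefore

$$\operatorname{Re}\Phi\ge c(\lambda^{-1}+\eta^2+\omega^2).$$

This proves Eq. (B3) outside any fixed neighborhood of the origin. In a small neighborhood, the limit of $\partial_z\Phi$ gives $|\Phi(\eta,z)-\Phi(\eta,0)|\ge\alpha|z|/2$. Also $|\Phi(\eta,0)|\le C(\lambda^{-1}+\eta^2)$, by Eqs. (A1) and (B1). Combining these with the bound on the real part gives $|\omega|\le C|\Phi|$, and Eq. (B3) follows.

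**4. Local behavior of $V$.** In the coordinates $(w,s)$, the finite measure $\tilde V=(s/\lambda)e^{-s/\lambda}V$ has the transform

$$\int e^{i\eta w-i\omega s}d\tilde V=\frac{\partial_z\Phi}{\lambda\Phi^2}(\eta,\lambda^{-1}+i\omega).$$

Let $h$ be continuous and integrable, with compactly supported Fourier transform. Apply Fourier inversion to

$$I(w_0,s_0)=\sqrt\lambda\int h(w-w_0,s-s_0)\,d\tilde V,$$

and rescale $\eta$ by $\sqrt\lambda$ and $\omega$ by $\lambda$. By Eq. (B3), the integrand is dominated by $C(1+\eta^2+|\omega|)^{-2}$, which is integrable on the plane. Thus $I$ is bounded uniformly in $(w_0,s_0)$. By Eq. (B2),

$$I(0,\lambda)\to\frac{\int h}{4\pi^2\alpha}\iint\frac{e^{i\omega}\,d\eta\,d\omega}{(1+i\omega+\gamma\eta^2)^2}=\frac{e^{-1}\int h}{2\alpha\sqrt{\pi\gamma}}=e^{-1}c_0\int h .$$

Apply this to a strictly positive $h$ of this type and to its products with plane waves. The continuity theorem then gives vague convergence. In the variables $y'=y-a\lambda$ and $r=\lambda-s$, which preserve area,

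$$\sqrt\lambda\,V\to c_0\,dy'dr\quad\text{vaguely}.\tag{B4}$$

The uniform bound on $I$ shows that every unit square with $|r|\le\lambda/2+1$ has $V$-mass $O(\lambda^{-1/2})$. Also $V(s\le\lambda)\le e/\Phi(0,1/\lambda)=O(\lambda)$.

**5. The last waiting period.** Decomposing at the last jump before time $t$ gives the identity

$$\Pr(\bar X(t)>x)=e^{-(a-1)\lambda}\int_{y'>0,\ r\ge0}e^{-y'}g(r)\,dV .$$

Fix $0<\varepsilon<1$. By Eq. (B4) and the bounds following it, the part $r>\varepsilon$ equals

$$c_0\lambda^{-1/2}e^{-(a-1)\lambda}\Big[\int_\varepsilon^\infty\frac{e^{-r}r^{-\alpha}}{\Gamma(1-\alpha)}dr+o(1)\Big].\tag{B5}$$

The remaining part is at most $\Pr(A)$, where $A$ is the event that $\bar S_j>x$ and $t-\varepsilon/u\le T_j\le t$ for some $j$.

Let $J$ count the indices with $\bar S_j>x$ and $|T_j-t|\le\varepsilon/u$. Restarting the walk at the first index that realizes $A$, we get

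$$EJ\ge\Pr(A)\sum_j\Pr(\bar S_j\ge0,\ T_j\le\varepsilon/u)\ge c\,\varepsilon^\alpha u^{-\alpha}\Pr(A).$$

For the last inequality, take $j$ between $\delta(\varepsilon/u)^\alpha/2$ and $\delta(\varepsilon/u)^\alpha$, with $\delta$ small and fixed. Then $\Pr(S_j\ge0)\to1/2$ and $\Pr(\bar S_j\ne S_j)\le j/x_n^2\to0$. Moreover $\Pr(T_j>\varepsilon/u)\le2j[1-\psi(u/\varepsilon)]\le3\delta$.

On the other hand, Step 4 gives

$$EJ=u^{-\alpha}e^{-(a-1)\lambda}\int_{y'>0,\,|r|\le\varepsilon}e^{-y'-r}dV\le(C\varepsilon+o(1))\,u^{-\alpha}Q_{fr}(x,t).$$

The constants $c,C$ do not depend on $\varepsilon$. Hence $\limsup\Pr(A)/Q_{fr}\le C\varepsilon^{1-\alpha}$. Letting $\varepsilon\to0$ and comparing Eq. (B5) with Eq. (4), we obtain $R_+\to1$. ∎

## Appendix C: Necessity

Assume validity at the scale, and write $x=x_n$ and $t=t_n$. Then $R_\pm(bx,b't)\to1$ locally uniformly in $b,b'>0$.

Fix $K\ge1$ and a sequence $\theta\asymp\theta_n$. Negative tilts are treated by reflection. Put $K_1=K+1$ and $\lambda=ut\asymp\lambda_n$.

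**1. Exponential moments.** Let $X^*=\max_{t'\le K_1t}|X(t')|$, and define $\bar X^*$ in the same way. Kolmogorov's inequality and Wald's identity give $\Pr(X^*>x)\le U(K_1t)/x^2\to0$.

Restart the walk at its first exit from $[-Hx/2,Hx/2]$. For fixed $H\ge\max(4,K)$ and large $n$, this gives

$$p_H:=\Pr(X^*>Hx/2)\le2\Pr(|X(K_1t)|>Hx/4)\le\exp(-cH^{2/(2-\alpha)}\lambda).$$

The last step uses validity and Eq. (4), and $c$ does not depend on $H$. Since $2/(2-\alpha)>1$, we have $p_He^{2\theta Hx}\to0$ for large $H$.

The walk $\bar X$ with jumps $\xi_H$ agrees with $X$ on $\{X^*\le Hx/2\}$. At its first exit from $[-Hx/2,Hx/2]$ its modulus is at most $3Hx/2$. Successive restarts give $\Pr(\bar X^*>2jHx)\le p_H^{j+1}$ for $j\ge1$. Therefore

$$E[e^{\theta\bar X^*};X^*>Hx/2]\le\sum_{j\ge1}(p_He^{2\theta Hx})^j\to0 .$$

It follows that, uniformly in $t'\le K_1t$,

$$Ee^{\theta\bar X(t')}=\int_{-\infty}^{Hx/2}\theta e^{\theta y}\Pr(X(t')>y)\,dy+o(1).$$

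Let $t'\ge\varepsilon t$, and choose $\delta>0$ with $\theta\delta x\le\varepsilon\lambda/2$. We compare this integral with the full integral for $Y(t')$.

- The part $y<\delta x$ is at most $e^{\varepsilon\lambda/2}$ in both.
- On $[\delta x,Hx/2]$ the integrands are uniformly asymptotic to each other.
- For $Y$, the part $y>Hx/2$ is at most $e^{-\theta Hx/2}Ee^{2\theta Y(t')}$, which tends to zero for large $H$.

Fix $H$ accordingly. By Eq. (5), for every $\varepsilon>0$,

$$m(s):=e^{-s}Ee^{\theta\bar X(s/u)}\to1/\alpha\quad\text{uniformly on }\varepsilon\lambda\le s\le K_1\lambda .\tag{C1}$$

**2. The renewal measure.** Use the cutoffs $(H,K_1)$, and let $\Pi$ and $V$ now denote the $s$-marginals. Decomposing at the last jump gives $m=g*V$ on $[0,K_1\lambda]$. Define $W(I)=\lambda^{-1}V(\lambda I)$. We claim that

$$W\to ds/\alpha\quad\text{vaguely on }(0,K_1).\tag{C2}$$

Let $I$ be a compact interval in $(0,K_1)$. Integrating $m=g*V$ over $\lambda(I+[0,\varepsilon])$, and then letting $\varepsilon\to0$, gives $\limsup W(I)\le|I|/\alpha$.

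Next, $V[0,\varepsilon\lambda]\le m(\varepsilon\lambda)/g(\varepsilon\lambda)\le C\lambda^\alpha e^{\varepsilon\lambda}$ for every small $\varepsilon$. So $V[0,L\lambda]\le e^{o(\lambda)}$ for $L<K_1$. The matching lower bound on $W(I)$ now follows from

$$\int_{\lambda I}m\,ds\le V\big(\lambda(I-[0,\varepsilon])\big)\int g+Ce^{-\varepsilon\lambda+o(\lambda)} .$$

**3. The first moment.** Let $\Lambda$ be the image of $s\,\Pi(ds)$ under $s\mapsto s/\lambda$. The standard renewal identity $sV=V*V*(s\Pi)$ follows term by term from the series for $V$. After rescaling it becomes

$$sW=W*W*\Lambda .\tag{C3}$$

By (P1), $\liminf\Lambda[0,\varepsilon]\ge\alpha$ for every $\varepsilon>0$. For $L<K_1$ and small $\varepsilon$, Eq. (C3) gives

$$W[\varepsilon,2\varepsilon]^2\Lambda[0,L]\le(sW)[2\varepsilon,L+4\varepsilon],$$

$$W[0,L]\,W[\varepsilon,2\varepsilon]\,\Lambda[0,\varepsilon]\le(sW)[\varepsilon,L+3\varepsilon].$$

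So $W$ and $\Lambda$ are bounded on compact subsets of $[0,K_1)$. Any subsequential vague limits there have the form $ds/\alpha+b\delta_0$, with $b\ge0$, and $\Lambda_\infty\ge\alpha\delta_0$. They satisfy

$$s\,ds/\alpha=(ds/\alpha+b\delta_0)^{*2}*\Lambda_\infty .$$

The term $(ds/\alpha)^{*2}*\alpha\delta_0$ already equals the left side, and all other terms are nonnegative. Hence $b=0$ and $\Lambda_\infty=\alpha\delta_0$ on $[0,K_1)$. In particular,

$$\int_{s\le K\lambda}s\,d\Pi=\Lambda[0,K]\to\alpha,$$

and $W[0,s]\to s/\alpha$ uniformly on $[0,1]$.

**4. The mass.** Put $d=u^{-\alpha}-\Pi[0,K\lambda]$. For $s\le\lambda$, the renewal equation $V=u^\alpha\delta_0+u^\alpha\Pi*V$ gives

$$d\cdot V[0,s]+\int_{(0,K\lambda]}\big(V[0,s]-V[0,s-r]\big)\Pi(dr)=1,$$

where intervals with negative right endpoint are empty. Averaging over $0\le s\le\lambda$,

$$\lambda d\int_0^1W[0,s]\,ds+\int_{(0,K]}\Big(\frac1r\int_{1-r}^1W[0,s]\,ds\Big)\Lambda(dr)=1 .$$

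By Step 3, the first integral tends to $1/(2\alpha)$ and the second term tends to $1$. Hence $\lambda d\to0$.

We have proved Eq. (A1) with cutoffs $(H,K)$, for all large $H$. Choose one $H$ that serves the four tilts $\pm\theta,\pm2\theta$. The Lemma of Appendix A lowers $H$ to $K$, which gives Eqs. (6) and (7). ∎
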